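\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Limit spectra of block Toeplitz matrices\\ under arbitrary corner perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

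\begin{document}

\maketitle

\begin{abstract}
We study tridiagonal block Toeplitz matrices whose four corner blocks are modified. No block needs to be invertible. For almost every symbol, the limit spectrum exists for every perturbation and is computed explicitly. For every symbol and almost every perturbation, the limiting eigenvalue distribution depends on the perturbation only through the ranks of the two off-diagonal corners. For completely arbitrary data, the subsequential limit spectra are described, and the eigenvalue distributions converge along arithmetic progressions after a set of sizes of density zero is removed. For algebraic entries nothing has to be removed. Solvable examples show that these restrictions are necessary: the ranks do not always determine the continuous spectrum, and even an unperturbed block Toeplitz matrix can fail to have a limiting distribution along every arithmetic progression.
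\end{abstract}

\section{Overview}
\label{sec-Overview}

The object of this paper is the spectrum, as $N\to\infty$, of the $NL\times NL$ matrices
\begin{equation}
\label{eq-H}
H_N\;=\;H_N(A,B,C,D)\;=\;
\begin{pmatrix}
C & T & & & A\\
R & V & T & & \\
 & \ddots & \ddots & \ddots & \\
 & & R & V & T\\
B & & & R & D
\end{pmatrix},
\qquad N\geq 3\;.
\end{equation}
The seven blocks are arbitrary complex $L\times L$ matrices. We call $H(z)=Rz^{-1}+V+Tz$ the symbol and $(A,B,C,D)$ the perturbation, and we write
$$
a\;=\;\rk(A)\;,\qquad b\;=\;\rk(B)\;,\qquad P_N(E)\;=\;\det(H_N-E)\;.
$$
Let $\nu_N$ be the probability measure giving mass $1/NL$ to each eigenvalue of $H_N$, counted with algebraic multiplicity. Limits of measures are weak limits. Limits of spectra are taken in the Painlev\'e--Kuratowski sense, which here agrees with the Hausdorff sense because the spectra are uniformly bounded. ``Almost all matrices of rank $r$'' refers to Lebesgue measure on the two factors, of sizes $L\times r$ and $r\times L$, of such a matrix.

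\vspace{.2cm}

For unperturbed matrices the limit spectrum was found by Schmidt and Spitzer \cite{SS} when $L=1$, and by Widom \cite{Wid} for general $L$ under two non-degeneracy conditions. Delvaux \cite{Del} gave sufficient criteria for these conditions and studied examples where they fail. A transfer matrix approach is due to Koekenbier and Schulz-Baldes \cite{KS1}. The closest predecessor of the present work is their paper \cite{KS2}. Its main theorem treats $D=V$ with $R$, $T$ and $B$ invertible. Under several hypotheses on the eigenvalues of the transfer matrix and on the coefficients in Widom's formula, it shows that the limit spectrum exists and that its continuous part depends on the perturbation only through $a$. In \cite{KS3} the same authors allow singular $R$ and $T$ in the unperturbed case, again under technical conditions, whose genericity at fixed ranks is left open. According to \cite{KS3}, the two settings are combined in Koekenbier's dissertation, which we have not seen.

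\vspace{.2cm}

The statement one would like to have is that the limit spectrum always exists and that, up to finitely many outliers, it is determined by the symbol and the two ranks. We call the second half the \emph{rank law}. Both halves are false, as Section~\ref{sec-Examples} shows. The theorems below say what is true in three situations:
\begin{itemize}
\item[(a)] almost every symbol and every perturbation (Theorem~\ref{thm-Generic});
\item[(b)] every symbol and every perturbation (Theorem~\ref{thm-All});
\item[(c)] every symbol and almost every perturbation of given ranks (Theorem~\ref{thm-Rank}).
\end{itemize}
They are preceded by a criterion, Theorem~\ref{thm-Criterion}, which contains the main theorem of \cite{KS2}.

\vspace{.2cm}

To state the results, factorize
\begin{equation}
\label{eq-Factor}
\det\big(z^2T+z(V-E)+R\big)\;=\;\prod_{j=1}^{2L}(\alpha_jz-\beta_j)\;,
\qquad
Z_I(E)\;=\;(-1)^L\prod_{j\in I}\beta_j\prod_{j\notin I}\alpha_j\;,
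\end{equation}
where $I\subset\{1,\ldots,2L\}$. Up to labelling, the $Z_I$ do not depend on the factorization. For finitely many $E$, the flat bands, the polynomial in \eqref{eq-Factor} is zero and all $Z_I(E)$ vanish. For the other $E$, order the roots $z_j(E)=\beta_j/\alpha_j\in\CM\cup\{\infty\}$ by increasing modulus. If $T$ is invertible, they are the eigenvalues of the transfer matrix
$$
\Tt^E\;=\;\begin{pmatrix}(E-V)T^{-1} & -R\\ T^{-1} & 0\end{pmatrix},
$$
and $Z_I=(-1)^L\det(T)\prod_{j\in I}z_j$ as in \cite{KS2}. For a set $K$ with $0\in K\subset\{-L,\ldots,L\}$ put
\begin{equation}
\label{eq-uK}
u_K(E)\;=\;\max\big\{\log|Z_I(E)|\,:\,|I|-L\in K\big\}\;,
\qquad
\mu_K\;=\;\frac{1}{2\pi L}\,\Delta u_K\;.
\end{equation}
It will be seen that $\mu_K$ is a probability measure. Let $\Lambda_K$ be the set of $E$ at which the maximum is attained by more than one $I$. For the integer interval $K=[-b,a]$, this set consists of the flat bands together with
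\begin{equation}
\label{eq-Explicit}
\bigcup_{j=L-a+1}^{L+b}\big\{|z_j|=1\big\}
\;\cup\;\big\{|z_{L-a}|=|z_{L-a+1}|\geq1\big\}
\;\cup\;\big\{|z_{L+b}|=|z_{L+b+1}|\leq1\big\}\;,
\end{equation}
where sets involving $z_0$ or $z_{2L+1}$ are empty. For $a=b=0$ this is Widom's set $\{|z_L|=|z_{L+1}|\}$. For $b=L$ it is the set $\Sigma_a\cup\Lambda_a$ of \cite{KS2}.

\vspace{.2cm}

The relevant $K$ is found by expanding
$$
\det\big(H_N(tA,t^{-1}B,C,D)-E\big)\;=\;\sum_{k=-L}^{L}t^k\,P_{N,k}(E)\;.
$$
Call $k$ \emph{active} if $P_{N,k}$ is a non-zero polynomial for infinitely many $N$. The index $0$ is always active, since $P_{N,0}$ contains the term $(-E)^{NL}$. All active indices lie in $[-b,a]$, see Proposition~\ref{prop-Widom}. Suppose that $K$ contains the active indices. For $E\notin\Lambda_K$ let $I=I^E$ be the maximizer in \eqref{eq-uK}. Section~\ref{sec-Criterion} shows that
\begin{equation}
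\label{eq-q}
q(E)\;=\;\lim_{N\to\infty}Z_{I}(E)^{1-N}P_N(E)
\end{equation}
exists and is holomorphic on $\CM\setminus\Lambda_K$. If $T$ is invertible and $\Rr_I^E$ is the Riesz projection of $\Tt^E$ for the $z_j$ with $j\in I$, then
\begin{equation}
\label{eq-qExplicit}
q(E)=\det\big((\one-\Rr^E_I)\Bb-\Rr^E_I\Aa^E\big)\;,
\quad
\Aa^E=\begin{pmatrix}E-C & -A\\ \one & 0\end{pmatrix},
\quad
\Bb=\begin{pmatrix}B & D-V\\ 0 & \one\end{pmatrix}.
\end{equation}
The zero set of $q$ in $\CM\setminus\Lambda_K$ is denoted by $\Gamma_K$.

\begin{theorem}
\label{thm-Criterion}
Let $K$ contain all active indices, for instance $K=[-b,a]$, and suppose that $\Lambda_K$ has no interior points. Then $\nu_N\to\mu_K$ if and only if there is no component of $\CM\setminus\Lambda_K$ on which $q$ vanishes identically. In that case $\Lambda_K=\supp(\mu_K)$, the set $\Gamma_K$ is finite, and
\begin{equation}
\label{eq-Limit}
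\lim_{N\to\infty}\spec(H_N)\;=\;\Lambda_K\cup\Gamma_K\;.
\end{equation}
\end{theorem}

The next theorem replaces these two conditions by a single generic condition on the symbol alone. Write $\det(H(z)-E)=\sum_{k=-p_-}^{p_+}f_k(E)z^k$ with non-zero polynomials $f_{p_+}$ and $f_{-p_-}$. The symbol has \emph{full monodromy} if $p_\pm\geq1$, the $p_++p_-$ non-zero roots in $z$ are distinct algebraic functions of $E$, and their Galois group over $\CM(E)$ is the full symmetric group.

\begin{theorem}
\label{thm-Generic}
For any prescribed non-zero ranks of $R$ and $T$, almost every symbol has full monodromy. Let the symbol have full monodromy, let the perturbation be arbitrary, and let $K$ be the set of active indices.
\begin{itemize}
\item[{\rm (i)}] One has $\nu_N\to\mu_K$, and \eqref{eq-Limit} holds with a finite set $\Gamma_K$.
\item[{\rm (ii)}] If $R$ and $T$ are invertible, then $K$ contains $-b$, $0$ and $a$, as well as at least one of any two consecutive integers in $[-b,a]$.
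\item[{\rm (iii)}] If $R$ and $T$ are invertible, then for each fixed $C$ and $D$ one has $K=[-b,a]$ for almost all $A$ and $B$ of ranks $a$ and $b$.
\end{itemize}
\end{theorem}

For general symbols the obstruction to convergence is the following \emph{resonance group}. Let $G\subset\SM^1$ be generated by the constants $\omega$ of modulus $1$ for which two non-zero analytic branches of the $Z_I$ satisfy $Z_I=\omega Z_J$ on an open set. This finitely generated group depends only on the symbol. Let $d$ be the order of its torsion subgroup.

\begin{theorem}
\label{thm-All}
For arbitrary $R,T,V,A,B,C,D$ the following holds.
\begin{itemize}
\item[{\rm (i)}] Every sequence of sizes $N\to\infty$ has a subsequence along which
$$
\nu_N\;\to\;\mu\;,\qquad \spec(H_N)\;\to\;\supp(\mu)\cup\Gamma\;.
$$
Locally, $2\pi L\,\mu=\Delta\max_I\log(\theta_I|Z_I|)$ for constants $\theta_I\in[0,1]$ attached to the branches, and $\supp(\mu)$ is a finite union of analytic arcs and points. The set $\Gamma\subset\CM\setminus\supp(\mu)$ attracts at most $n_0$ eigenvalues, where $n_0$ depends only on the symbol.
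\item[{\rm (ii)}] If $G$ is finite, then $\nu_N$ and $\spec(H_N)$ converge along each residue class modulo $d$. In particular, both limits exist for every perturbation if $G=\{1\}$.
\item[{\rm (iii)}] For any $G$, each residue class modulo $d$ has a subset of relative density $1$ along which $\nu_N$ converges.
\item[{\rm (iv)}] If all matrix entries are algebraic numbers, then $\nu_N$ converges along each residue class modulo $d$.
\end{itemize}
\end{theorem}

The weights $\theta_I$ and the outliers $\Gamma$ are identified in Proposition~\ref{prop-Subseq}. For typical perturbations the continuous part does not feel the resonances, and the rank law holds.

\begin{theorem}
\label{thm-Rank}
Let the symbol be arbitrary and let $0\leq a,b\leq L$. For almost all $(A,B,C,D)$ with $\rk(A)=a$ and $\rk(B)=b$,
$$
\lim_{N\to\infty}\nu_N\;=\;\mu_{[-b,a]}\;.
$$
Every point of the support of this measure is a limit of eigenvalues, and any neighborhood of the support contains all but at most $n_0$ eigenvalues once $N$ is large.
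\end{theorem}

The following remarks relate these statements to earlier work and discuss their sharpness.

\begin{remark}
{\rm
Theorem~2 of \cite{KS2} is the case of Theorem~\ref{thm-Criterion} with $K=[-L,a]$, $D=V$ and $R,T,B$ invertible. Hypothesis (iii) there gives the condition on $q$. Hypotheses (i) and (ii) there imply that $\Lambda_K$ has no interior. Indeed, the sets $\{|z_j|=1\}$ are one-dimensional, so an interior would come from the bounded set $\{|z_{L-a}|=|z_{L-a+1}|\geq1\}$. That interior would have infinitely many boundary points. At each of them a root is multiple, or the two roots have modulus $1$, or a third root has the same modulus; otherwise the equality of moduli would continue analytically to a neighborhood. The assumptions of \cite{KS2} allow only finitely many such points.

The genericity theorem of \cite{KS2} concerns almost all $A$, and hence only $a=L$. Theorem~\ref{thm-Generic} covers all ranks. It also gives the rank law for \emph{every} perturbation in two cases: when $a,b\leq1$ and $R,T$ are invertible, and when $a=b=0$. The second case shows that Widom's description holds for almost all symbols with $R$ and $T$ of given non-zero ranks, as was expected in \cite{KS3}.
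}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
For invertible $R$ and $T$, the group $G$ is controlled by the eigenvalues $x_1,\ldots,x_{2L}$ of $R\oplus T$. As $E\to\infty$, one has $E^{-1}\Tt^E\to\diag(T^{-1},0)$ and $E^{-1}(\Tt^E)^{-1}\to\diag(0,R^{-1})$. So each branch $Z_I$ is asymptotic to $(-1)^Lx_S\,E^{L-|S|}$ for some index set $S$, where $x_S=\prod_{j\in S}x_j$. Every generator of $G$ is therefore a quotient $x_S/x_{S'}$ with $|S|=|S'|$. Hence $G=\{1\}$ for almost all $R$ and $T$, and also whenever $R$ and $T$ have positive spectrum. In these cases the limit spectrum exists for all $V,A,B,C,D$.
}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
Section~\ref{sec-Examples} shows that Theorem~\ref{thm-All} needs the residue classes, that the exceptional set in (iii) cannot be dropped, and that (iii) and (iv) are false for the spectra in place of the measures. It also shows that the gaps permitted by Theorem~\ref{thm-Generic}(ii) occur for almost every symbol with $L\geq2$, so that ``almost all'' cannot be removed from Theorem~\ref{thm-Rank}. The gap found there is at $k=1-L$. We do not determine whether an index with $|k|<L-1$ can be a gap for a generic symbol.
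}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
The proofs start from the determinant identity of Molinari \cite{Mol}, whose expansion over index sets is the generalized Widom formula of \cite{KS2}. Passing to exterior powers makes it polynomial in all blocks, so that $(P_N)$ is a linear recurrence sequence. The zeros of such sequences are described by the theorem of Beraha, Kahane and Weiss \cite{BKW} and its extension by Sokal \cite{Sok}. These results exclude (dominant) characteristic roots with a constant unimodular quotient, which is the case that Theorem~\ref{thm-All} has to handle. The combination of logarithmic potentials, the maximum principle and Hurwitz's theorem is taken from \cite{Wid,Sok}. For scalar Toeplitz matrices, symmetry in the roots is used in \cite{Ale} to see that no term of the recurrence is missing; Theorem~\ref{thm-Generic}(i) rests on a similar idea. The arithmetic input for Theorem~\ref{thm-All}(iv) is a known consequence of the subspace theorem.
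}
\hfill $\diamond$
\end{remark}

\section{Illustration by solvable examples}
\label{sec-Examples}

\subsection{Resonances}

Let $L=2$, $|\omega|=1$, $c\in\{0,1\}$, and choose
$$
R=2\begin{pmatrix}1&0\\0&\bar\omega\end{pmatrix},\quad
T=\frac12\begin{pmatrix}1&0\\0&\omega\end{pmatrix},\quad
A=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\quad
C=\begin{pmatrix}c&0\\0&0\end{pmatrix},\quad
B=\one\;,
$$
with $V=D=0$. Thus $R$, $T$ and $B$ are invertible, as in \cite{KS2}. Write $n=N-1$ and $E=\lambda+\lambda^{-1}$ with $|\lambda|\geq1$, and let $U_N=(\lambda^{N+1}-\lambda^{-N-1})/(\lambda-\lambda^{-1})$. For scalar entries with $RT=1$ and $V=D=0$, expanding the determinant gives
$$
\det(E-H_N)\;=\;U_N-C\,U_{N-1}-B\,T^{n}-A\,(R^{n}+B\,U_{N-2})\;.
$$
In the example, $H_N(0,B,C,D)$ is a direct sum of two scalar matrices, and $A$ has rank one. The determinant is affine under a rank one perturbation, so
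$$
P_N\;=\;F_1F_2-(2^n+U_{N-2})F_2+(2^n\bar\omega^n+U_{N-2})F_1\;,
$$
where $F_1=U_N-cU_{N-1}-2^{-n}$ and $F_2=U_N-2^{-n}\omega^n$. Locally uniformly off $[-2,2]$, this gives
\begin{equation}
\label{eq-Example}
\begin{aligned}
P_N\;=\;&\;U_N(U_N-cU_{N-1})-cU_{N-1}U_{N-2}\\
&+\;2^n\big(\bar\omega^n(U_N-cU_{N-1})-U_N\big)\;+\;\Oo\big(1+|\lambda/2|^N\big)\;.
\end{aligned}
\end{equation}

First let $c=0$. Then $P_N/U_N=U_N-2^n(1-\bar\omega^n)+o(1)$. Consider sizes along which $|1-\omega^n|^{1/n}\to\theta$. Then $N^{-1}\log|P_N|$ tends to $\log|\lambda|+\log\max\{|\lambda|,2\theta\}$, locally uniformly off $[-2,2]\cup\{|\lambda|=2\theta\}$. By Lemma~\ref{lem-Potential} below, the limit spectrum along these sizes is
$$
[-2,2]\;\cup\;\{E\,:\,|\lambda|=2\theta\}\;.
$$
For $\theta>\frac12$ the second set is an ellipse, and it carries positive mass. If $\omega$ is a root of unity, the ellipse is absent exactly when $\omega^{N-1}=1$. So residue classes are needed in Theorem~\ref{thm-All}.

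Next fix an arithmetic progression, $\theta\in(0,1)$, $\varepsilon>0$ and $M$. Consider the set of $\omega$ such that $\big||1-\omega^n|^{1/n}-\theta\big|<\varepsilon$ for some $n\geq M$ in the progression. It is open. It is also dense, because $\omega^n$ covers $\SM^1$ when $\omega$ runs through any arc of length $2\pi/n$. By Baire's theorem there is a residual set of $\omega$ for which every $\theta\in[0,1]$ is a limit point of $|1-\omega^n|^{1/n}$ in every progression. For these $\omega$, the measures $\nu_N$ converge along no arithmetic progression. The lower limit of the spectra is the segment $[-2,2]$, and the upper limit is the whole filled ellipse $\{|\lambda|\leq2\}$.

Now let $c=1$ and $\omega=(3+4\imath)/5$, which is not a root of unity. In the region $1<|\lambda|<2$, equation \eqref{eq-Example} reads
$$
\frac{P_N}{2^nU_N}\;=\;\bar\omega^n(1-\lambda^{-1})-1+o(1)\;.
$$
Along sizes with $\omega^n\to g$, the region therefore contains one outlier, at $\lambda=(1-g)^{-1}$, if $\frac12<|1-g|<1$, and none otherwise. The sequence $\omega^n$ is equidistributed in every progression. So although all entries are algebraic, the spectra converge along no progression, and along no subset of density $1$ of a progression.

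\subsection{An unperturbed matrix without limiting distribution}

Let $e_1,e_2,e_3$ be the standard basis of $\CM^3$, and set $e_\pm=e_1\pm e_2$. For $L=7$ take
$$
H(z)=\begin{pmatrix}\diag(z,\omega z,z^{-1}) & \Phi(z)\\ \Psi(z) & 0\end{pmatrix},
\qquad
\Phi(z)=\big(e_+,\,-ze_+,\,e_3,\,-z^{-1}e_3\big)\;,
$$
where $\Psi(z)$ has the four rows $e_3^*$, $z^{-1}e_3^*$, $e_-^*$, $ze_-^*$. Let $A=B=0$ and $C=D=V$. Then $H_N$ is obtained by replacing $z$ with the $N\times N$ upper shift $S$, and $z^{-1}$ with $S^*$. Although $\Phi(z)\Psi(z)=0$, the truncations satisfy
$$
\Phi_N\Psi_N\;=\;e_+e_3^*\otimes(\one-SS^*)+e_3e_-^*\otimes(\one-S^*S)\;.
$$
Here $\one-SS^*$ and $\one-S^*S$ project onto the last and the first site. Taking a Schur complement,
$$
\det(E-H_N)\;=\;E^{4N}\det\big(E-\diag(S,\omega S,S^*)-E^{-1}\Phi_N\Psi_N\big)\;.
$$
The last term has rank two. The $(1,N)$ entry of $(E-\omega S)^{-1}$ is $\omega^{N-1}E^{-N}$, and the $(N,1)$ entry of $(E-S^*)^{-1}$ is $E^{-N}$. Hence
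$$
\det(E-H_N)\;=\;E^{7N}-(1-\omega^{N-1})\,E^{5N-2}\;.
$$
Two sevenths of the eigenvalues, asymptotically, lie on the circle of radius $|1-\omega^{N-1}|^{1/(2N+2)}$. For the residual set of $\omega$ found above, $\nu_N$ converges along no progression, and the upper limit of the spectra is the closed unit disc. So there is no unconditional version of Widom's theorem.

\subsection{Failure of the rank law for generic symbols}

Let $L\geq2$ and suppose that $R$, $T$ and $[V,T]=VT-TV$ are invertible. This holds for almost all symbols, as one sees from a diagonal $T$ with distinct entries and a cyclic permutation matrix $V$. Choose
$$
A=0\;,\qquad B=T\,[V,T]^{-1}T\;,\qquad C=V+[T,R]\,[V,T]^{-1}T\;,\qquad D=V\;.
$$
With $Y=\diag(T,R^{-1}TR)$, multiplying out gives
$$
(\Tt^E)^{-1}\Aa^E\Bb^{-1}
=\begin{pmatrix}TB^{-1}&0\\ R^{-1}(C-V)B^{-1}&0\end{pmatrix}
=\begin{pmatrix}V-TVT^{-1}&0\\ R^{-1}TRT^{-1}-\one&0\end{pmatrix}
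=[Y,\Tt^E]\;.
$$
It follows that $\tr\big((\Tt^E)^{N-1}\Aa^E\Bb^{-1}\big)=\tr\big((\Tt^E)^N[Y,\Tt^E]\big)=0$ for all $N$ and $E$. By Proposition~\ref{prop-Widom}, the index $1-L$ is not active, although $b=L$.

Suppose that $|z_{2L-1}(E_0)|<|z_{2L}(E_0)|=1$ for some $E_0$. By \eqref{eq-Explicit}, the rank law predicts that $E_0$ is in the limit spectrum. But near $E_0$ every product of two or more roots has modulus less than $1$. So $P_N/((-1)^L\det T)^{N-1}\to\det B\neq0$ uniformly there, and a neighborhood of $E_0$ contains no eigenvalues for large $N$.

Such an $E_0$ exists for an open set of symbols. For example, let $T$ have a simple eigenvalue of strictly smallest modulus and let $R$ and $V$ be small. For bounded $E$ the roots are then close to $0$ and to the eigenvalues of $ET^{-1}$, and the intermediate value theorem provides $E_0$. This does not contradict \cite{KS2}, whose hypotheses fail for this perturbation. It shows that they cannot be omitted, however generic the symbol.

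\section{A Widom formula for arbitrary blocks}
\label{sec-Widom}

For an invertible $2L\times2L$ matrix $M$ set $\adj_m(M)=\det(M)\wedge^m(M^{-1})$. By Jacobi's identity, its entries are, up to sign, the minors of $M$ of size $2L-m$. This defines $\adj_m(M)$ for all $M$. For $|k|\leq L$ and $m=L+k$, introduce the following matrices on $\wedge^m\CM^{2L}$:
$$
\Ww_k^E=(-1)^L\wedge^{m}\!\begin{pmatrix}E-V&-R\\ \one&0\end{pmatrix}\adj_{m}\!\begin{pmatrix}T&0\\0&\one\end{pmatrix},
\qquad
\Omega_k^E=(-1)^{m}\wedge^{m}\!(\Aa^E)\,\adj_{m}(\Bb)\;.
$$
They are polynomial in $E$ and in all blocks, and of degree at most $L$ in $E$. For invertible $T$ one has $\Ww^E_k=(-1)^L\det(T)\wedge^m\Tt^E$.

\begin{proposition}
\label{prop-Widom}
For arbitrary blocks the following holds.
\begin{itemize}
\item[{\rm (i)}] $P_{N,k}(E)=\tr\big(\Omega^E_k(\Ww^E_k)^{N-1}\big)$. The substitution $(A,B)\mapsto(tA,t^{-1}B)$ multiplies $\Omega^E_k$ by $t^k$.
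\item[{\rm (ii)}] $\Omega_k^E=0$ unless $-b\leq k\leq a$.
\item[{\rm (iii)}] The eigenvalues of $\Ww^E_k$, with multiplicity, are the $Z_I(E)$ with $|I|=L+k$.
\item[{\rm (iv)}] As $E\to\infty$, $L$ of the roots $z_j$ tend to $0$ and the other $L$ tend to $\infty$. Moreover, $|E^{-L}Z_I|\to1$ for $I=\{L+1,\ldots,2L\}$, and $E^{-L}Z_I\to0$ for all other $I$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.}
First let $T$ and $B$ be invertible. The identity of \cite{Mol} (see also \cite[Section~4]{KS2}) states that
$$
P_N\;=\;(-1)^{L(N-1)}\det(B)\det(T)^{N-1}\det(\one-\Tt_N\cdots\Tt_1)\;,
$$
where the transfer matrices of the single sites are
$$
\Tt_1=\Aa^E\diag(B,\one)^{-1}\;,\qquad
\Tt_2=\cdots=\Tt_{N-1}=\Tt^E\;,\qquad
\Tt_N=\begin{pmatrix}\one&V-D\\0&\one\end{pmatrix}\Tt^E\;.
$$
Equivalently,
\begin{equation}
\label{eq-Det}
P_N\;=\;\big((-1)^L\det T\big)^{N-1}\det\big(\Bb-(\Tt^E)^{N-1}\Aa^E\big)\;.
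\end{equation}
Inserting $\det(\one-M)=\sum_m(-1)^m\tr\wedge^mM$ gives $P_N=\sum_k\tr(\Omega_k\Ww_k^{N-1})$. The substitution in (i) multiplies $\Aa^E\Bb^{-1}$ by $t$ and $\det\Bb$ by $t^{-L}$, hence $\Omega_k$ by $t^k$. This proves (i) for invertible $T$ and $B$, and by continuity in general.

Item (ii) holds because $\rk(\Aa^E)=L+a$ and $\rk(\Bb)=L+b$, while $\Omega_k$ is built from minors of these two matrices of sizes $L+k$ and $L-k$.

Item (iii) is clear for invertible $T$. It extends to all $T$ because the $Z_I$ depend continuously, up to labelling, on the polynomial in \eqref{eq-Factor}. Indeed, if all pairs $(\alpha_j,\beta_j)$ are given the same norm, then the factorizations of a convergent sequence of polynomials are bounded, and any limit point factorizes the limit. The same continuity gives (iv), since $E^{-L}$ times the polynomial in \eqref{eq-Factor} tends to $(-z)^L$.
\hfill $\Box$

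\vspace{.2cm}

The next lemma says that perturbations of given ranks detect every part of $\Ww_k$.

\begin{lemma}
\label{lem-Span}
Fix $E$ and integers $0\leq a,b\leq L$, and let $-b\leq k\leq a$. As $(A,B,C,D)$ varies subject to $\rk(A)\leq a$ and $\rk(B)\leq b$, the matrices $\Omega_k^E$ span all endomorphisms of $\wedge^{L+k}\CM^{2L}$.
\end{lemma}

\noindent{\bf Proof.}
Put $m=L+k$. Let $g$ and $h$ be invertible block upper triangular matrices, with lower right blocks $g_2$ and $h_2$. Multiply both $g\Aa^E$ and $h\Bb$ on the right by $\diag(g_2,h_2)^{-1}$. The result is again a pair of the form \eqref{eq-qExplicit}, for a perturbation with the same ranks. A common right factor changes $\Omega_k$ only by its determinant. So the span is invariant under $\Omega\mapsto(\wedge^mg)\,\Omega\,(\wedge^mh)^{-1}$.

Now take $C=E$ and $D=V$. If $k\geq0$, take $A=\diag(\one_k,0)$ and $B=0$. If $k<0$, take $A=0$ and $B=\diag(0,\one_{-k})$. In the basis $e_S$ of the exterior power, both choices give $\Omega_k=\pm e_{S'}e_S^*$ with $S=\{1,\ldots,m\}$. Here $S'=\{1,\ldots,k\}\cup\{L+1,\ldots,2L\}$ for $k\geq0$, and $S'=\{L+1,\ldots,L+m\}$ for $k<0$.

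The coordinate subspaces indexed by $S'$ and by the complement of $S$ both meet $\CM^L\oplus0$ in the smallest possible dimension. Their orbits under the block triangular group are therefore dense in the respective Grassmannians. Consequently the span contains the product of any decomposable vector with any decomposable covector, and such products span all endomorphisms.
\hfill $\Box$

\section{Proof of Theorem~\ref{thm-Criterion}}
\label{sec-Criterion}

We begin with tools that are also used in the later sections. Put
$$
v_N(E)\;=\;\frac1N\log|P_N(E)|\;=\;L\int\log|E-E'|\,\nu_N(dE')\;.
$$

\begin{lemma}
\label{lem-Potential}
If $\nu_N\to\mu$ along a sequence of sizes, then $v_N\to L\int\log|\cdot-E'|\,\mu(dE')$ in $L^1_{\rm loc}$, and each point of $\supp(\mu)$ is a limit of eigenvalues. If $v_N\to v$ almost everywhere along a sequence, then $\nu_N$ converges along it to a measure $\mu$ with $v=L\int\log|\cdot-E'|\,\mu(dE')$ almost everywhere.
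\end{lemma}

\noindent{\bf Proof.}
The $\nu_N$ are supported in a fixed compact set, and $E'\mapsto\log|\cdot-E'|$ is continuous with values in $L^1_{\rm loc}$. This gives the convergence of the potentials. Any disc around a point of $\supp(\mu)$ eventually has positive $\nu_N$-measure. In the second claim, all weak limit points of $\nu_N$ have the potential $v$ by the first claim, so they coincide.
\hfill $\Box$

\vspace{.2cm}

Let $\KM$ be the splitting field over $\CM(E)$ of the polynomial in \eqref{eq-Factor}. It is the field of meromorphic functions on a compact Riemann surface, which comes with a projection $\pi$ to the $E$-sphere. Set $X=\pi^{-1}(\CM)$. Factorizing over $\KM$, with a fixed labelling that no longer refers to the modulus, turns the $Z_I$ into elements of $\KM$. They are eigenvalues of the polynomial matrices $\Ww_k$, so they are holomorphic on $X$.

Consequently $u_K\circ\pi$ is subharmonic, and so is $u_K$. By Proposition~\ref{prop-Widom}(iv), near infinity $u_K$ is harmonic and equal to $L\log|E|+o(1)$. Hence $\mu_K$ is a probability measure of compact support, and $u_K=L\int\log|\cdot-E'|\,\mu_K(dE')$.

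Sets defined by comparing moduli of elements of $\KM$ are semialgebraic, and so are their images under $\pi$. A semialgebraic subset of $\CM$ without interior points is a finite union of analytic arcs and points. In particular it is a null set.

\begin{lemma}
\label{lem-Max}
Let $g_1,\ldots,g_n$ be holomorphic on $X$, let $u$ be subharmonic with $u\circ\pi=\max_i\log|g_i|$, and let $x\in X$. If the maximum at $x$ is finite and attained only once, then $u$ is harmonic near $\pi(x)$. If $u$ is harmonic near $\pi(x)$, then each $g_i$ attaining the maximum at $x$ attains it on a neighborhood of $x$.
\end{lemma}

\noindent{\bf Proof.}
In the first case $u$ is bounded near $\pi(x)$ and harmonic on a punctured neighborhood, hence harmonic. In the second case the subharmonic function $\log|g_i|-u\circ\pi\leq0$ vanishes at $x$, so it vanishes near $x$.
\hfill $\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{thm-Criterion}.
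Let $\Ww_K$ and $\Omega_K$ be the direct sums of the $\Ww_k$ and $\Omega_k$ over $k\in K$. Then $P_N=\tr(\Omega_K\Ww_K^{N-1})$ for large $N$. For $E\notin\Lambda_K$, the number $Z_{I^E}(E)$ is a simple eigenvalue of $\Ww^E_K$, strictly larger in modulus than all the others. This eigenvalue and its Riesz projection $\Pi^E$ are holomorphic in $E$. So \eqref{eq-q} holds with $q=\tr(\Omega_K\Pi^E)$, and the convergence is locally uniform and exponentially fast.

If $T$ is invertible, then $\Pi^E=\wedge^m\Rr_I^E$ with $I=I^E$ and $m=|I|$. For any $M$, the matrix $(\one-\Rr_I)-\Rr_IM$ is block triangular with respect to $\Rr_I$, so its determinant is $(-1)^m\tr\wedge^m(\Rr_IM)$. Taking $M=\Aa^E\Bb^{-1}$ gives \eqref{eq-qExplicit} for invertible $B$, and then for all $B$ by continuity.

Suppose that $q$ vanishes on a component of $\CM\setminus\Lambda_K$. On a small disc in that component, $v_N\leq u_K-\varepsilon$ for some $\varepsilon>0$ and all large $N$. By Lemma~\ref{lem-Potential}, $\nu_N$ does not converge to $\mu_K$.

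Suppose now that $q$ vanishes on no component. Locally $q\circ\pi$ agrees with a non-zero element $\tr(\Omega_K\Pi_I)$ of $\KM$, where $\Pi_I$ is the spectral projection over $\KM$ of a simple eigenvalue $Z_I$. There are finitely many such elements, each with finitely many zeros, so $\Gamma_K$ is finite. Since $\Lambda_K$ is a null set, $v_N\to u_K$ almost everywhere, and thus $\nu_N\to\mu_K$. By Lemma~\ref{lem-Max}, $u_K$ is harmonic off $\Lambda_K$, and a point of $\Lambda_K$ near which it is harmonic would be an interior point of $\Lambda_K$. Hence $\Lambda_K=\supp(\mu_K)$, and all its points are limits of eigenvalues. Off $\Lambda_K$, Hurwitz's theorem applied to \eqref{eq-q} shows that each point of $\Gamma_K$ is a limit of eigenvalues and that each other point has a neighborhood which is eventually free of them.
\hfill $\Box$

\section{Proof of Theorem~\ref{thm-Generic}}
\label{sec-Generic}

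The genericity of full monodromy is Proposition~\ref{prop-Monodromy} in the appendix. Assume full monodromy, put $p=p_++p_-$, and let $\zeta_1,\ldots,\zeta_p\in\KM$ be the non-zero roots. By Proposition~\ref{prop-Widom}(iii), the non-zero eigenvalues of $\Ww_k$ over $\KM$ are
$$
Y_J\;=\;(-1)^{p_+}f_{p_+}\prod_{j\in J}\zeta_j\;,
\qquad J\subset\{1,\ldots,p\}\;,\quad |J|=p_++k\;.
$$

\begin{lemma}
\label{lem-NoResonance}
If $J\neq J'$ and $Y_J/Y_{J'}$ is constant, then one of the two sets is empty and the other is $\{1,\ldots,p\}$. Moreover, $\Lambda_K$ has no interior points for any $K$ containing $0$.
\end{lemma}

\noindent{\bf Proof.}
By Proposition~\ref{prop-Widom}(iv), $p_-$ of the $\zeta_j$ tend to $0$ and $p_+$ tend to $\infty$ as $E\to\infty$. So some quotient $\zeta_i/\zeta_j$ is not constant. By double transitivity of the Galois group, no such quotient with $i\neq j$ is constant.

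Write $Y_J/Y_{J'}=\prod_j\zeta_j^{\epsilon_j}$ with $\epsilon_j\in\{0,\pm1\}$. If this is constant, it is fixed by the transposition $(i\,j)$, so $(\zeta_i/\zeta_j)^{\epsilon_i-\epsilon_j}=1$. Hence all $\epsilon_j$ are equal, which is the first claim.

If $\Lambda_K$ had interior points, two different $Y_J$ would both attain the maximum \eqref{eq-uK} on an open subset of $X$. Their quotient would be a constant of modulus $1$, so they would be the two extreme ones, and $\prod_j|\zeta_j|=1$. Since $0\in K$, on this open set the product of the $p_+$ largest $|\zeta_j|$ is at most $1$. The product of the $p_-$ smallest is then at least $1$. Thus all $|\zeta_j|$ equal $1$ there, and the $\zeta_j$ are constant, a contradiction.
\hfill $\Box$

\vspace{.2cm}

\noindent{\bf Proof} of (i).
By the lemma, the non-zero eigenvalues of each $\Ww_k$ are simple over $\KM$. Let $\Pi_J$ be their spectral projections. For large $N$,
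\begin{equation}
\label{eq-Sector}
P_{N,k}\;=\;\sum_{|J|=p_++k}q_J\,Y_J^{N-1}\;,
\qquad q_J=\tr(\Omega_k\Pi_J)\in\KM\;.
\end{equation}
The entries of $\Omega_k$ and $\Ww_k$ lie in $\CM[E]$. So the Galois group permutes the $q_J$ in \eqref{eq-Sector} transitively, and either all of them vanish or none does. By Vandermonde's determinant, none vanishes exactly when $k$ is active. If $K$ is the set of active indices, $q\circ\pi$ therefore agrees locally with a non-zero $q_J$. Both conditions of Theorem~\ref{thm-Criterion} hold, and (i) follows.
\hfill $\Box$

\vspace{.2cm}

\noindent{\bf Proof} of (ii).
Here $p_\pm=L$ and $Y_J=Z_J$. Let $w_j\in\KM^{2L}$ be a left eigenvector of $\Tt^E$ for $\zeta_j$, and consider the rows $x_j=w_j\Bb$ and $y_j=-w_j\Aa^E$. Expand \eqref{eq-Det} by multilinearity in these rows. Up to a non-zero factor independent of $J$, the coefficient $q_J$ is the determinant whose $j$th row is $y_j$ for $j\in J$ and $x_j$ for $j\notin J$.

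Let $k<a$ be active and let $|J|=L+k$. Since $q_J\neq0$, these rows form a basis of $\KM^{2L}$. For $i,j\notin J$, let $s_{ij}$ be the coefficient of $x_j$ when $y_i$ is written in this basis. Then
$$
q_{J\cup\{i\}}\;=\;s_{ii}\,q_J\;,
\qquad
q_{J\cup\{i,j\}}\;=\;(s_{ii}s_{jj}-s_{ij}s_{ji})\,q_J\quad(i\neq j)\;.
$$
Suppose that neither $k+1$ nor $k+2$ is active. Then $s_{ii}=0$ and $s_{ij}s_{ji}=0$. The Galois transposition $(i\,j)$ fixes $J$ and maps $s_{ij}$ to a non-zero multiple of $s_{ji}$, so both vanish. All $y_i$ thus lie in the span of the $y_j$ with $j\in J$. This gives $L+a=\rk(\Aa^E)\leq L+k$, a contradiction.

So every active $k<a$ is followed by an active $k+1$ or $k+2$. Since $0$ is active and no index above $a$ is, this proves (ii) on $[0,a]$. Exchanging the roles of the $x_j$ and $y_j$, and using $\rk(\Bb)=L+b$, proves it on $[-b,0]$.
\hfill $\Box$

\vspace{.2cm}

\noindent{\bf Proof} of (iii).
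Fix $C$, $D$ and $k\in[-b,a]$. Write $A=A_1A_2$ and $B=B_1B_2$ with inner dimensions $a$ and $b$. Because $\Ww_k$ is invertible, $k$ is inactive exactly when $P_{N,k}=0$ for all $N$. This is a system of polynomial equations in $(A_1,A_2,B_1,B_2)$. By (ii), it is violated when $k\geq0$ and $\rk(A)=k$, or when $k<0$ and $\rk(B)=-k$. Its solution set is therefore a proper algebraic subset, and hence a null set.
\hfill $\Box$

\section{Proof of Theorem~\ref{thm-All}}
\label{sec-All}

Let $\Ww$ and $\Omega$ be the direct sums of all $\Ww_k$ and $\Omega_k$; they have size $4^L$. The Jordan decomposition of $\Ww$ over $\KM$ gives, for $N>4^L$,
\begin{equation}
\label{eq-Jordan}
P_N\circ\pi=\sum_{Z}q_Z(N)\,Z^{N-1}\;,
\qquad
q_Z(N)=\sum_{i<4^L}\binom{N-1}{i}Z^{-i}\tr\big(\Omega(\Ww-Z)^i\Pi_Z\big)\;.
\end{equation}
Here $Z$ runs over the distinct non-zero eigenvalues and $\Pi_Z$ is the spectral projection. Since $\Omega$ has degree at most $L$ in $E$, the coefficients of the polynomials $q_Z$ lie in a finite-dimensional complex vector space $\Vv\subset\KM$ that depends only on the symbol. Fix a norm on $\Vv$. The poles of the elements of $\Vv$ are bounded by a fixed divisor. So they lie in a finite set, and the number of zeros of a non-zero element of $\Vv$ is bounded by some $n_1$.

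Group the $Z$ into classes $\kappa$ of functions that are constant multiples of each other, and pick an element $Z_\kappa$ of largest modulus in each class. Then
\begin{equation}
\label{eq-Classes}
P_N\circ\pi\;=\;\sum_\kappa Q_{\kappa,N}\,Z_\kappa^{N-1}\;,
\qquad
Q_{\kappa,N}\;=\;\sum_{c\,:\,cZ_\kappa\in\kappa}q_{cZ_\kappa}(N)\,c^{N-1}\;\in\;\Vv\;.
\end{equation}
All these $c$ satisfy $|c|\leq1$, so $\|Q_{\kappa,N}\|$ grows at most polynomially in $N$. All cancellations caused by resonances take place inside the $Q_{\kappa,N}$.

\begin{proposition}
\label{prop-Subseq}
Consider a sequence of sizes along which $\theta_\kappa=\lim\|Q_{\kappa,N}\|^{1/N}\in[0,1]$ exists for all $\kappa$. Along this sequence $\nu_N\to\mu=\Delta u/2\pi L$, where
$$
u\circ\pi\;=\;\max_\kappa\,\log\big(\theta_\kappa|Z_\kappa|\big)\;.
$$
The set $X'=X\setminus\pi^{-1}(\supp\mu)$ consists of the points $x$ at which this maximum is finite and attained by a single class $\kappa(x)$.

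Suppose in addition that, whenever $\theta_\kappa>0$, there are scalars $s_{\kappa,N}$ with $|s_{\kappa,N}|=\|Q_{\kappa,N}\|$ such that $Q_{\kappa,N}/s_{\kappa,N}$ converges to some $Q_\kappa\in\Vv$. Then
$$
\spec(H_N)\;\to\;\supp(\mu)\cup\Gamma\;,
\qquad
\Gamma\;=\;\pi\big(\{x\in X'\,:\,Q_{\kappa(x)}(x)=0\}\big)\;,
$$
and at most $n_0=4^Ln_1$ eigenvalues converge to $\Gamma$.
\end{proposition}

\noindent{\bf Proof.}
The unit sphere of $\Vv$ is compact, so every subsequence has a further subsequence satisfying the additional assumption. As the claimed limit $\mu$ depends only on the $\theta_\kappa$, we may make that assumption throughout. Not all $\theta_\kappa$ vanish, since $|P_N(E)|\geq1$ for all $N$ when $|E|$ is large.

Let $X'$ denote, for now, the set where the maximum is finite and attained only once. Functions from different classes have non-constant quotients. So the complement of $X'$ is a semialgebraic set without interior points.

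Take $x\in X'$ and $\kappa=\kappa(x)$. Choose a disc around $x$ that lies in $X'$ and contains no pole of an element of $\Vv$, except possibly $x$. The functions
$$
F_N\;=\;\frac{P_N\circ\pi}{s_{\kappa,N}\,Z_\kappa^{N-1}}
$$
are holomorphic on the disc. On compact subsets of the punctured disc, the other classes in \eqref{eq-Classes} contribute exponentially small terms, so $F_N\to Q_\kappa$ uniformly there. By the maximum principle the convergence extends across $x$. In particular $Q_\kappa$ is holomorphic at $x$, and it is not the zero function because $\|Q_\kappa\|=1$.

It follows that $v_N\circ\pi\to\max_\kappa\log(\theta_\kappa|Z_\kappa|)$ almost everywhere on $X$. By Lemma~\ref{lem-Potential}, $\nu_N$ converges to a measure $\mu$ whose potential $u$ satisfies the stated formula almost everywhere. Both sides are subharmonic, so it holds everywhere.

By Lemma~\ref{lem-Max}, $u$ is harmonic near $\pi(x)$ for $x\in X'$. Conversely, if $u$ is harmonic near $\pi(x)$, then the maximum at $x$ is finite, and two classes attaining it would have a constant quotient. Thus $X'=X\setminus\pi^{-1}(\supp\mu)$.

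Every point of $\supp(\mu)$ is a limit of eigenvalues. By Hurwitz's theorem, the number of zeros of $P_N\circ\pi$ near $x\in X'$ is eventually the order of $Q_{\kappa(x)}$ at $x$. This identifies the limit spectrum off $\supp(\mu)$. The sum of all these orders is at most $4^Ln_1$.
\hfill $\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{thm-All}.
Item (i) follows from the proposition by compactness. The support of $\mu$ is a finite union of arcs and points because it is semialgebraic and has no interior.

For the other items fix a class $\kappa$ and a residue class, written as $N-1=j+dn$. Collecting in \eqref{eq-Classes} the terms with the same value $\gamma=c^d$ gives
$$
Q_{\kappa,N}\;=\;\sum_{\gamma}r_\gamma(n)\,\gamma^n\;,
$$
with distinct numbers $\gamma\neq0$ and non-zero $\Vv$-valued polynomials $r_\gamma$. If the sum is empty, then $\theta_\kappa=0$. Otherwise let $\gamma_0$ have maximal modulus and, subject to this, maximal degree $\ell$ of $r_{\gamma_0}$. Any two of the $\gamma$ with equal modulus have their quotient in $G^d=\{\omega^d:\omega\in G\}$, and this group is free abelian by the choice of $d$.

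(ii) If $G$ is finite, $G^d$ is trivial. Then $\gamma_0$ is the only $\gamma$ of maximal modulus, and $Q_{\kappa,N}/(n^\ell\gamma_0^n)$ converges to the leading coefficient of $r_{\gamma_0}$. Both assumptions of Proposition~\ref{prop-Subseq} hold along the entire residue class.

(iii) Choose $x\in X$ which is neither a pole of an element of $\Vv$ nor a zero of the leading coefficient of any $r_\gamma$. Put $a_n=Q_{\kappa,N}(x)$. Then
$$
|a_n|\;\leq\;{\rm const}\,\|Q_{\kappa,N}\|\;\leq\;{\rm const}\;n^\ell|\gamma_0|^n\;.
$$
So $\theta_\kappa$ exists, and equals $|\gamma_0|^{1/d}$, along any set of $n$ on which $|a_n|^{1/n}\to|\gamma_0|$. By (ii) we may assume that $G^d$ has a basis $g=(g_1,\ldots,g_s)$ with $s\geq1$. Then
$$
a_n\;=\;n^\ell\gamma_0^n\big(\tau(g^n)+\Oo(n^{-1})\big)
$$
for a non-zero trigonometric polynomial $\tau$ on $(\SM^1)^s$. By Weyl's theorem $g^n$ is equidistributed in this torus, and the measure of $\{|\tau|\leq\varepsilon\}$ tends to $0$ with $\varepsilon$. So the $n$ with $|\tau(g^n)|\geq1/\log n$ have density $1$, and $|a_n|^{1/n}\to|\gamma_0|$ along them. Intersect these sets over the finitely many $\kappa$ and apply Proposition~\ref{prop-Subseq}.

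(iv) We use the following theorem of Evertse \cite{Eve} and of van der Poorten and Schlickewei; a full proof is in the appendix of \cite{FH}. \emph{Let $a_n=\sum_\gamma\rho_\gamma(n)\gamma^n$, where the $\rho_\gamma$ are non-zero polynomials with algebraic coefficients and the $\gamma$ are non-zero algebraic numbers, no quotient of two of which is a root of unity. Then $|a_n|^{1/n}\to\max|\gamma|$.} In \cite{FH} the $\gamma$ are algebraic integers with $\max|\gamma|>1$, which is achieved by multiplying $a_n$ by $M^n$ for a suitable integer $M$.

Choose $x$ as in (iii), such that in addition $\pi(x)$ is an algebraic number and the values $Z(x)$ in \eqref{eq-Jordan} are distinct and non-zero. Only finitely many points over algebraic numbers are excluded. The $Z(x)$ are eigenvalues of a matrix with algebraic entries, so they are algebraic, and so are the constants $c$ and $\gamma$. All $P_N(\pi(x))$ are algebraic as well. Evaluating \eqref{eq-Jordan} at $x$ for consecutive $N$ gives an invertible linear system with algebraic entries, so the coefficients of the polynomials $q_Z(\cdot)(x)$ are algebraic. Finally, no quotient of two distinct $\gamma$ is a root of unity, because $G^d$ is torsion free. Hence $|a_n|^{1/n}\to|\gamma_0|$ along all $n$, and Proposition~\ref{prop-Subseq} applies to the entire residue class.
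\hfill $\Box$

\section{Proof of Theorem~\ref{thm-Rank}}
\label{sec-Rank}

Let $K=[-b,a]$. Parametrize the perturbations by $\xi=(A_1,A_2,B_1,B_2,C,D)$, where $A=A_1A_2$ and $B=B_1B_2$ with inner dimensions $a$ and $b$. Restrict $\xi$ to a ball, and let $\|\cdot\|_\infty$ be the supremum norm on it. Fix $E$ with $u_K(E)>-\infty$. Consider the linear map
$$
(M_k)_{k\in K}\;\longmapsto\;\Big(\xi\mapsto\sum_{k\in K}\tr\big(\Omega^E_k(\xi)\,M_k\big)\Big)
$$
from tuples of matrices to polynomials in $\xi$. It is injective. Indeed, if the sum vanishes for all $\xi$, then each term vanishes by the scaling in Proposition~\ref{prop-Widom}(i), and each $M_k$ vanishes by Lemma~\ref{lem-Span}.

Apply this to $M_k=(\Ww_k^E)^{N-1}$. By equivalence of norms, $\|P_N(E;\cdot)\|_\infty$ is comparable to $\max_{k\in K}\|(\Ww^E_k)^{N-1}\|$, uniformly in $N$. The spectral radius formula and Proposition~\ref{prop-Widom}(iii) then give
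$$
\lim_{N\to\infty}\frac1N\log\|P_N(E;\cdot)\|_\infty\;=\;u_K(E)\;.
$$
The degree of $P_N(E;\xi)$ in $\xi$ is bounded by some $\delta$ independent of $N$. The multivariate Remez inequality \cite{BrG} states that, for non-zero polynomials $F$ of degree at most $\delta$, the subset of the ball where $|F|\leq\varepsilon\|F\|_\infty$ has measure at most ${\rm const}\,\varepsilon^{1/\delta}$, with a constant independent of $F$. Take $\varepsilon=N^{-2\delta}$. The Borel--Cantelli lemma shows that $v_N(E)\to u_K(E)$ for almost every $\xi$.

By Fubini's theorem, for almost every $\xi$ this convergence holds at almost every $E$. Lemma~\ref{lem-Potential} now yields $\nu_N\to\mu_K$ and shows that the support consists of limits of eigenvalues. If more than $n_0$ eigenvalues stayed outside a neighborhood of the support for infinitely many $N$, then Theorem~\ref{thm-All}(i) would fail for these sizes. As the ball was arbitrary, the proof is complete.
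\hfill $\Box$

\appendix

\section{Genericity of full monodromy}

\begin{proposition}
\label{prop-Monodromy}
Let $1\leq p_\pm\leq L$. In the irreducible variety of symbols with $\rk(T)\leq p_+$ and $\rk(R)\leq p_-$, there is a non-empty Zariski open set on which the symbol has full monodromy, with these values of $p_\pm$.
\end{proposition}

\noindent{\bf Proof.}
Put $p=p_++p_-$. We first construct one example, using the classical argument for Morse functions \cite[Section~4.4]{Ser}. Let
$$
h(w)\;=\;\frac{w^{p_+}}{p_+}+\frac{w^{-p_-}}{p_-}+\varepsilon w\;.
$$
For small $\varepsilon\neq0$, $h$ has $p$ simple critical points in $\CM\setminus\{0\}$, one near each $p$th root of unity $\eta$. The critical values $(p_+^{-1}+p_-^{-1})\eta^{p_+}+\varepsilon\eta+\Oo(\varepsilon^2)$ are distinct. The monodromy group of the solutions $w_1,\ldots,w_p$ of $h(w)=E$ is thus transitive and generated by transpositions, so it is the symmetric group $S_p$.

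Cut the scalar Toeplitz matrix with symbol $h$ into blocks of size $L$. This gives a tridiagonal symbol $H$ with $\rk(T)=p_+$ and $\rk(R)=p_-$. The vector $(1,w,\ldots,w^{L-1})$ is an eigenvector of $H(w^L)$ with eigenvalue $h(w)$, so
$$
\det(H(z)-E)\;=\;\prod_{w^L=z}(h(w)-E)\;.
$$
The non-zero roots are therefore $\zeta_i=w_i^L$. If two of them agreed identically, then all would agree by double transitivity. This is impossible, because some tend to $0$ and others to $\infty$ as $E\to\infty$. So this symbol has full monodromy.

For any symbol in the variety one has $\det(H(z)-E)=\sum_{k=-p_-}^{p_+}f_k(E)z^k$, where now some $f_k$ may vanish. Let $y_1,\ldots,y_p$ be the roots of
$$
y^p+\sum_{j=1}^{p}f_{p_+-j}\,f_{p_+}^{\,j-1}\,y^{p-j}\;.
$$
They are $\Oo(|E|^L)$ at infinity, and they equal $f_{p_+}\zeta_i$ if $f_{p_+}\neq0$. Choose constants $c_i$ such that, in the example, the $p!$ sums $\sum_ic_iy_{\sigma(i)}$ with $\sigma\in S_p$ are distinct. Set
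$$
\Theta(y,E)\;=\;\prod_{\sigma\in S_p}\Big(y+E^{L+1}-\sum_ic_i\,y_{\sigma(i)}\Big)\;.
$$
This is a polynomial in $y$, $E$ and the entries of the symbol. It is monic in $y$, and its total degree in $(y,E)$ is exactly $p!\,(L+1)$ for every symbol. Among polynomials of a fixed total degree, the reducible ones form a Zariski closed set, because multiplication of forms is a morphism of projective varieties. In the example the Galois group permutes the roots of $\Theta$ transitively, so $\Theta$ is irreducible. Hence $\Theta$ is irreducible on a non-empty Zariski open set.

On that set, the splitting field of the $y_i$ has degree at least $p!$ over $\CM(E)$. So the $y_i$ are distinct and their Galois group is $S_p$. Since $p\geq2$, none of them is zero, and thus $f_{p_+}$ and $f_{-p_-}$ are non-zero. This is full monodromy.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{Ale} P.~Alexandersson, {\sl Schur polynomials, banded Toeplitz matrices and Widom's formula}, Electron. J. Combin. {\bf 19} (2012); arXiv:1208.5607.

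\bibitem{BKW} S.~Beraha, J.~Kahane, N.~J.~Weiss, {\sl Limits of zeros of recursively defined families of polynomials}, in: Studies in Foundations and Combinatorics, Adv. Math. Suppl. Stud. {\bf 1}, 213--232 (1978).

\bibitem{BrG} Yu.~A.~Brudnyi, M.~I.~Ganzburg, {\sl On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. {\bf 7}, 345--356 (1973).

\bibitem{Del} S.~Delvaux, {\sl Equilibrium problem for the eigenvalues of banded block Toeplitz matrices}, Math. Nachr. {\bf 285}, 1935--1962 (2012).

\bibitem{Eve} J.-H.~Evertse, {\sl On sums of $S$-units and linear recurrences}, Compositio Math. {\bf 53}, 225--244 (1984).

\bibitem{FH} C.~Fuchs, S.~Heintze, {\sl On the growth of linear recurrences in function fields}, Bull. Aust. Math. Soc. {\bf 104}, 11--20 (2021); arXiv:2006.11074.

\bibitem{KS1} L.~Koekenbier, H.~Schulz-Baldes, {\sl Transfer matrix analysis of non-hermitian Hamiltonians: asymptotic spectra and topological eigenvalues}, J. Spectr. Theory {\bf 14} (2024); arXiv:2403.18942.

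\bibitem{KS2} L.~Koekenbier, H.~Schulz-Baldes, {\sl Local perturbations of block Toeplitz matrices}, arXiv:2506.12757.

\bibitem{KS3} L.~Koekenbier, H.~Schulz-Baldes, {\sl Asymptotic spectra of singular block Toeplitz matrices}, arXiv:2612.01216.

\bibitem{Mol} L.~G.~Molinari, {\sl Determinants of block tridiagonal matrices}, Linear Algebra Appl. {\bf 429}, 2221--2226 (2008).

\bibitem{SS} P.~Schmidt, F.~Spitzer, {\sl The Toeplitz matrices of an arbitrary Laurent polynomial}, Math. Scand. {\bf 8}, 15--38 (1960).

\bibitem{Ser} J.-P.~Serre, {\sl Topics in Galois Theory}, Jones and Bartlett, Boston, 1992.

\bibitem{Sok} A.~D.~Sokal, {\sl Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. {\bf 13}, 221--261 (2004).

\bibitem{Wid} H.~Widom, {\sl Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. {\bf 13}, 284--322 (1974).

\end{thebibliography}

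\end{document}
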